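# Entropy and the cosmological constant from a foam of interacting wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-wormhole model of spacetime foam is studied on exact solutions of the vacuum constraints, where the wormholes interact, with the transverse-traceless condition imposed exactly. The spin-two operator of the model has no negative mode for any $N$. The Casimir energy density at cutoff $\Lambda$ is $-\frac{25}{96\pi^2}|\mathrm{Ric}|^2\ln\Lambda+O(1)$. For Brill–Lindquist wormholes of arbitrary masses and positions, we bound the total logarithmic term sharply from both sides and show that the interaction always lowers it. The logarithmic coefficient of the induced cosmological constant is at least $14/(l_p^2S^2)$, where $S$ is the total Bekenstein–Hawking entropy, and the power of $S$ is optimal.

## 1. Introduction

A quantum theory of gravity has to say what the vacuum looks like at the Planck length. Wheeler's answer was a foam of fluctuating geometries and topologies [1,2]. The positive mass theorem selects flat space classically [3], but this may fail at finite temperature [4]. Zero-point energy has been argued to favour a gas of wormholes even at zero temperature [5].

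Garattini [6,7] modelled the foam by $N$ non-interacting Einstein–Rosen bridges. A WKB estimate gave each bridge a negative graviton Casimir energy. A numerical S-wave calculation gave an unstable mode, which disappears above a critical $N$. Covering a horizon with Planckian cells then led to $S=\pi N$ and $\Lambda_c=3/(Nl_p^2)$.

Later developments kept spherical symmetry and the WKB method [8]. Garattini and Nicolini [9] pointed out that the operator involved does not preserve transverse-traceless (TT) tensors. They repaired this with a longitudinal term, but did not compute the resulting spectrum or energy. Heat coefficients are known for TT tensors on Einstein spaces [10] and for transverse vectors on general spaces [11], and neither case covers gravitons on a wormhole. A recent Casimir calculation in a wormhole foam treats a scalar field and dilute pointlike throats [12].

We keep the Hamiltonian of [6] and remove the WKB approximation, the spherical symmetry and the neglect of interactions. To our knowledge the following results are new.

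**a)** There is no negative TT mode on any time-symmetric vacuum slice. No cavity and no critical $N$ are needed (Theorem 1).

**b)** The logarithmic term of the Casimir energy is computed exactly (Theorem 2). For every $N\ge2$ there is a closed foam with $N$ handles and $\Delta E\le-cV\Lambda^4$, where $c>0$ is independent of $N$ (Corollary 1).

**c)** For Brill–Lindquist foams the logarithmic term lies between two explicit sums over the wormholes, and the interaction lowers it (Theorem 3).

**d)** For a given minimal throat size, equal area cells follow from minimizing this energy per unit area (Corollary 2). The entropy bounds the induced cosmological constant from below, with an optimal exponent (Theorem 4).

We set $\hbar=c=k_B=1$ and $G=l_p^2$, and we measure masses as lengths.

## 2. Escaping from the unstable mode

Let $(\Sigma,g)$ be a complete connected three-manifold of bounded curvature. At a moment of time symmetry the vacuum constraints reduce to $R=0$. As in [6,7], take unit lapse, write the perturbed metric as $g+h$, and keep the TT part of $h$. The quadratic Hamiltonian is

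$$
H=16\pi G\int|\pi|^2+\frac{Q_2(h)}{64\pi G},\qquad
Q_a(h)=\int\left(|\nabla h|^2+a\,R^{ij}h_{ik}h_j{}^k\right).
\tag{1}
$$

The model has $a=2$. We carry a general $a$ because it provides a check later.

Let $P$ be the $L^2$ projection of traceless symmetric tensors onto the transverse ones, and let $A_a=P(-\triangle+a\,\mathrm{Ric})P$, acting on TT tensors. The squared graviton frequencies form the spectrum of $A_2$.

**Theorem 1.** *Let $h\in H^1$ be TT, and set $C_{kij}=\nabla_kh_{ij}-\nabla_ih_{kj}$. Then*

$$
Q_a(h)=\int\left[\left(1-\frac a3\right)|\nabla h|^2+\frac a6|C|^2+\frac a6R|h|^2\right].
\tag{2}
$$

*If $R=0$, then $Q_2(h)\ge\frac13\int|\nabla h|^2$. If in addition $g$ is not flat, then $Q_2(h)>0$ for all $h\ne0$.*

*Proof.* We use the classical div–curl identity (see [13]). Integration by parts and $\nabla^ih_{ij}=0$ give

$$
\int\nabla_kh_{ij}\nabla^ih^{kj}=\int\left(R_{ikjl}h^{ij}h^{kl}-R^{ij}h_{ik}h_j{}^k\right).
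$$

In three dimensions, for traceless $h$,

$$
R_{ikjl}h^{ij}h^{kl}=-2R^{ij}h_{ik}h_j{}^k+\tfrac12R|h|^2 .
$$

Since $\frac12|C|^2=|\nabla h|^2-\nabla_kh_{ij}\nabla^ih^{kj}$, we obtain

$$
3\int R^{ij}h_{ik}h_j{}^k=\int\left(\tfrac12|C|^2-|\nabla h|^2+\tfrac12R|h|^2\right).
$$

Substitution in (1) gives (2).

If $R=0$ and $Q_2(h)=0$, then $h$ is parallel. A nonzero parallel traceless tensor splits $g$ locally into a line times a surface, and $R=0$ makes that surface flat. ∎

The theorem covers every topology and every partial wave. It also covers Dirichlet cavities, by extending $h$ by zero.

The S-wave mode of [6,7] is therefore not a TT mode. On the bridge, a spherically symmetric traceless tensor has the form $H(r)\,\mathrm{diag}(1,-\frac12,-\frac12)$. Transversality forces $H\propto r^{-3}$, whereas the variational calculation in [7] leaves the radial profile free. The only spherically symmetric TT tensors are thus the multiples of $\mathrm{Ric}$. They have $C=0$, so

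$$
Q_a(\mathrm{Ric})=\left(1-\frac a3\right)\int|\nabla\mathrm{Ric}|^2,
\tag{3}
$$

which is positive at $a=2$. The negative modes of [4,5] concern other operators and are not affected.

Since $A_2\ge0$, the Gaussian ground state has real energy. We define its energy density, and the Casimir energy of a bounded region $U$, by

$$
\rho_\Lambda(x)=\tfrac12\,\mathrm{tr}\left(A_2^{1/2}e^{-A_2/\Lambda^2}P\right)(x,x),\qquad
\Delta E_\Lambda(U)=\int_U\left(\rho_\Lambda-\frac{\Lambda^4}{4\pi^2}\right).
\tag{4}
$$

The subtracted term is the value of $\rho_\Lambda$ in flat space. On a closed manifold $\int\rho_\Lambda=\frac12\sum\omega\,e^{-\omega^2/\Lambda^2}$.

## 3. Building the interacting foam

### 3.1 The energy density

A metric has *bounded geometry* if its injectivity radius is positive and its curvature is bounded together with all covariant derivatives. All the foams below have bounded geometry and are locally conformally flat.

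**Theorem 2.** *Let $g$ be locally conformally flat, of bounded geometry, with $R=0$. As $\Lambda\to\infty$,*

$$
\rho_\Lambda(x)=\frac{\Lambda^4}{4\pi^2}-\frac{25}{96\pi^2}\,|\mathrm{Ric}|^2(x)\ln\Lambda+O(1).
\tag{5}
$$

*The remainder is uniform in $x$ and is bounded in terms of the constants of bounded geometry alone.*

*Proof.* We first show that the divergent terms are local, although $P$ is not. We then fix their coefficients on two solvable spaces, as in Gilkey's method [14]. During the proof $a$ and $R$ are arbitrary, and $|A_a|^{1/2}$ is used in (4).

Let $\mathcal S$ be the class of operators that are bounded $H^{-k}\to H^k$ for every $k$. Let $\Psi^m$ consist of the uniform classical pseudodifferential operators of order $m$, plus elements of $\mathcal S$. In bounded geometry these classes have the usual symbol calculus and Sobolev mapping properties, and elliptic elements have parametrices modulo $\mathcal S$ [15].

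It follows that a symmetric elliptic operator of positive order is self-adjoint, and that the domains of its powers are Sobolev spaces. Any bounded function of it with bounded support lies in $\mathcal S$. All the estimates below depend only on the constants of bounded geometry.

*Step 1: the projection.* Let $L$ be the conformal Killing operator, so that $P$ projects onto $\ker L^*$. Let $B$ be the linearized Cotton operator. Conformal flatness gives $BL=0$.

On transverse tensors the symbol of $B$ is a nonzero multiple of $|\xi|^2\xi\times h$. Hence $\mathcal D=B^*B+(LL^*)^3$ is elliptic. The operator $P\mathcal D=B^*B$ is symmetric, so $P$ commutes with $\mathcal D$ and is bounded on every $H^k$.

Let $\Pi$ and $\Pi'$ be parametrices of $\mathcal D$ and $L^*L$. From $\mathcal D(1-P)=(LL^*)^3$ we get $1-P=\Pi(LL^*)^3$ modulo $\mathcal S$. The operator $P_0=1-L\Pi'L^*$ satisfies $PP_0=P$ and $L^*P_0\in\mathcal S$. Therefore

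$$
P_0-P=(1-P)P_0\in\mathcal S .
$$

Thus $P\in\Psi^0$, and its symbol is given by a local formula that makes sense for any metric.

*Step 2: the square root.* Put $D=-\triangle$ and

$$
\hat A=P(D+a\,\mathrm{Ric})P+(1-P)D(1-P).
$$

This operator commutes with $P$, is bounded below, and has principal symbol $|\xi|^2$. The operator $W=\max(\hat A,1)$ differs from it by an element of $\mathcal S$.

The usual iteration on symbols gives a self-adjoint $X\in\Psi^1$ with principal symbol $|\xi|$ and $W-X^2\in\mathcal S$. It is bounded below, so $|X|-X\in\mathcal S$. Moreover,

$$
W^{1/2}-|X|=\frac1\pi\int_0^\infty z^{1/2}(X^2+z)^{-1}(W-X^2)(W+z)^{-1}\,dz .
$$

On every $H^k$ the two resolvents are $O(1/z)$ and $O(1/(1+z))$, so the integral lies in $\mathcal S$. Hence $T=P|\hat A|^{1/2}$ belongs to $\Psi^1$ and has a locally determined symbol.

*Step 3: the expansion.* Set $t=\Lambda^{-2}$ and $Y=\hat A-D\in\Psi^1$. Define

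$$
Y_0=1,\qquad Y_{k+1}=-\frac{YY_k+[D,Y_k]}{k+1}\in\Psi^{k+1}.
$$

Then

$$
(\partial_t+\hat A)\sum_{k\le n}t^kY_ke^{-tD}=-(n+1)\,t^nY_{n+1}e^{-tD}.
$$

As a map $H^{-3}\to H^3$, the right side is $O(t^{(n-7)/2})$. Duhamel's formula with $n=7$ gives

$$
2\rho_\Lambda(x)=\sum_{k\le7}t^k\,\mathrm{tr}\left(TY_ke^{-tD}\right)(x,x)+O(1).
$$

We now use the standard expansion [16]. For an operator in $\Psi^m$ composed with $e^{-tD}$, the diagonal of the kernel consists of powers $t^{(j-m-3)/2}$ with $0\le j<m+3$, a multiple of $\ln t$, and a bounded remainder. The displayed terms depend only on the symbols at $x$. The expansion holds here because the $\mathcal S$ part contributes $O(1)$, and the rest involves only the heat kernel near the diagonal. Consequently

$$
\rho_\Lambda=\sum_{j=0}^3e_j\Lambda^{4-j}+e_4\ln\Lambda+O(1).
$$

In normal coordinates $e_j$ is a universal $O(3)$-invariant polynomial in the derivatives of $g$. By scaling, each of its terms contains $j$ derivatives in total. Weyl's theorem [14] and the flat case give $e_0=1/4\pi^2$, $e_1=e_3=0$, $e_2\propto R$ and

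$$
e_4=-\frac1{16\pi^2}\left(\alpha R^2+\beta|\mathrm{Ric}|^2+\gamma\triangle R\right).
$$

It remains to find $\beta$.

*Step 4: two exact spectra.* On a closed homogeneous space write

$$
\mathrm{Tr}\,e^{-tA_a}\simeq\frac{V}{(4\pi t)^{3/2}}\left(2+b_1t+b_2t^2\right),
$$

where $\simeq$ ignores a constant and terms $O(t)$. Both $b_2$ and $e_4$ determine the residue at $s=-\frac12$ of the spectral zeta function. Comparing them gives $e_4=-b_2/16\pi^2$. Put $\sigma=a-2$ and $\kappa=3-a/2$.

On the unit $S^3$ the eigenvalues are $n^2-3+2a$, with multiplicity $2(n^2-4)$, for $n\ge3$ [17]. Poisson summation gives the factor $e^{-(1+2\sigma)t}(2-16t)$. Since $R=6$ and $|\mathrm{Ric}|^2=12$,

$$
36\alpha+12\beta=4\sigma^2+36\sigma+17 .
\tag{6}
$$

On $S^2\times S^1$, with unit sphere metric $s_{AB}$ and circle coordinate $z$, write

$$
h_{zz}=f,\qquad h_{zA}=v_A,\qquad h_{AB}=-\tfrac12fs_{AB}+\tau_{AB},
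$$

with $\tau$ traceless. The three parts contribute $n_0=\frac32\|f\|^2$, $n_1=2\|v\|^2$ and $n_2=\|\tau\|^2$ to $\|h\|^2$. For momentum $k$ and angular momentum $l$, set $y=(l-1)(l+2)$ and $q=k^2+y$. Then

$$
Q_a=\left(q+2+\tfrac a3\right)n_0+\left(q+1+\tfrac a2\right)n_1+(q-2+a)\,n_2 .
$$

Transversality reads

$$
\partial_zf+\nabla^Av_A=0,\qquad \partial_zv_A-\tfrac12\nabla_Af+\nabla^B\tau_{AB}=0 .
$$

For $l\le1$ it has solutions only at $k=0$, and these finitely many modes can be ignored. For $l\ge2$ we have $\|\mathrm{div}\,\tau\|^2=\frac y2\|\tau\|^2$, and there is one multiplet of each parity:

$$
n_0:n_1:n_2=
\begin{cases}
0:y:k^2&\text{(odd)},\\
3y(y+2):4k^2y:(2k^2+y+2)^2&\text{(even)}.
\end{cases}
$$

By symmetry these multiplets are eigenspaces of $A_a$, so the eigenvalues are the Rayleigh quotients. With $u=y/q$ they are

$$
\lambda_{\rm odd}=q+\sigma+\kappa u,
$$

$$
\lambda_{\rm even}=q+\sigma+\frac{2\kappa y(q+2)}{2q(q+2)+y+2}
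=q+\sigma+\kappa u-\frac{\kappa u^2}{2q}+O(q^{-2}).
$$

Hence

$$
\mathrm{Tr}\,e^{-tA_a}\simeq e^{-\sigma t}\sum_{k,\;l\ge2}(2l+1)e^{-tq}
\left(2-2\kappa ut+\kappa^2u^2t^2+\frac{\kappa u^2t}{2q}\right).
$$

The scalar heat trace on $S^2$ is $t^{-1}+\frac13+\frac t{15}+O(t^2)$. Removing $l=0,1$ gives

$$
\sum_{l\ge2}(2l+1)e^{-ty}=\frac1t-\frac53+\frac{11}{15}t+O(t^2).
$$

A factor $y$ is inserted by differentiating this series. A factor $1/q$ is inserted by integrating the full sum from $t$ to $\infty$. In units of $V(4\pi t)^{-3/2}$, and to the order needed, the sums with weights $1$, $u$, $u^2$ and $u^2/q$ are

$$
1-\tfrac53t+\tfrac{11}{15}t^2,\qquad \tfrac23,\qquad \tfrac8{15},\qquad \tfrac{16}{15}t .
$$

The resulting factor is

$$
e^{-\sigma t}\left[2-\frac{10+4\kappa}{3}\,t+\frac{22+8\kappa(\kappa+1)}{15}\,t^2\right].
$$

Here $R=2$, $|\mathrm{Ric}|^2=2$ and $\kappa=2-\sigma/2$, so

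$$
4\alpha+2\beta=\tfrac7{15}\sigma^2+\tfrac{14}3\sigma+\tfrac{14}3 .
\tag{7}
$$

Equations (6) and (7) give

$$
\beta=\frac{(a+3)(a+23)}{30}.
\tag{8}
$$

At $a=2$ this is $25/6$, which proves (5). ∎

There are two checks on Step 4. First, both spaces give $b_1=-(3+\frac23\sigma)R$, as locality requires. Second, at $a=6$ the operator is the Lichnerowicz Laplacian plus $R$, which preserves transversality on both spaces. Then $\beta$ must be the difference of the standard coefficients [14] for traceless tensors and for one-forms. That difference is $\frac{107}{12}-\frac{13}{60}=\frac{87}{10}$, in agreement with (8).

On a single bridge $|\mathrm{Ric}|^2=6M^2/r^6$, so the logarithmic term is

$$
-\frac{25}{16\pi^2}\frac{M^2}{r^6}\ln\Lambda .
$$

The WKB estimate of [6] has the same sign, with $9$ in place of $25$.

### 3.2 Closed foams

A closed slice has no boundary energy, so nothing has to be assumed about the cancellation of classical terms.

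**Corollary 1.** *There are constants $c,v>0$ with the following property. For every $N\ge2$ and every $\Lambda>0$, the connected sum of $N$ copies of $S^2\times S^1$ carries a metric with $R=0$ and volume $V=v(N-1)\Lambda^{-3}$, for which $A_2>0$ and*

$$
\Delta E_\Lambda\le-c\,V\Lambda^4 .
$$

*Proof.* We use Nayatani's metric [18]. The limit sets of two-generator Fuchsian Schottky groups have dimensions that vary continuously over $(0,1)$ [19]. Choose such a group $\Gamma$ with dimension $\frac12$, and let it act conformally on $S^3$. Let $\nu$ be its Patterson–Sullivan measure, and put

$$
\psi(x)=\int\frac{d\nu(x')}{|x-x'|}.
$$

The metric $\psi^4dx^2$ on the domain of discontinuity is $\Gamma$-invariant. It is scalar flat because $\psi$ is harmonic. It descends to the connected sum of two copies of $S^2\times S^1$, which admits no flat metric.

A subgroup of index $N-1$ is free of rank $N$, and the corresponding cover has $N$ handles. All these covers have the same positive mean value of $|\mathrm{Ric}|^2$ and common constants of bounded geometry. By Theorem 2 there is a single $\Lambda_0$ with $\Delta E_{\Lambda_0}\le-V$ for all $N$. Multiplying lengths by $\Lambda_0/\Lambda$ gives the bound with $c=\Lambda_0^{-4}$. Theorem 1 gives $A_2>0$. ∎

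### 3.3 Wormholes with arbitrary masses and positions

The Brill–Lindquist solution [20] on $\mathbb R^3\setminus\{x_1,\dots,x_N\}$ is

$$
g=\psi^4dx^2,\qquad \psi=\sum_{k=0}^N\psi_k,\qquad \psi_0=1,\qquad
\psi_i=\frac{\mu_i}{|x-x_i|},\qquad \mu_i=\frac{m_i}2>0 .
$$

It has $N+1$ asymptotically flat ends, with ADM masses

$$
M_0=\sum_im_i,\qquad M_i=c_im_i,\qquad c_i=1+\sum_{j\ne i}\frac{\mu_j}{|x_i-x_j|}.
$$

Here $i,j$ run from $1$ to $N$. Put $p_k=\psi_k/\psi$. Inversion about $x_k$ gives another metric of the same form, in which $(p_k,M_k)$ take the place of $(p_0,M_0)$.

By Theorem 2, $\Delta E_\Lambda(U)/\ln\Lambda$ has a limit for each bounded $U$. As $U$ exhausts $\Sigma$, these limits tend to

$$
\mathcal E=-\frac{25}{96\pi^2}\int_\Sigma|\mathrm{Ric}|^2 .
$$

**Theorem 3.** *For all $N$, all masses and all positions,*

$$
-\frac5{3\pi}\sum_{i=1}^N\frac1{m_i}\;\le\;\mathcal E\;\le\;-\frac5{3\pi}\sum_{i=1}^N\frac1{M_i}.
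\tag{9}
$$

*The second inequality is strict for $N\ge2$.*

The bounds coincide for $N=1$, and they approach each other as the separations grow. The right side is the value for $N$ isolated bridges of masses $M_i$. At fixed $M_i$, the interaction therefore always lowers $\mathcal E$.

*Proof.* Let $p=p_0=1/\psi$ and $\zeta=\nabla\ln p$. Since $p^4g$ is flat and $R=0$, the conformal transformation law of the Ricci tensor gives

$$
2\nabla\zeta=\mathrm{Ric}+4\zeta\otimes\zeta-2|\zeta|^2g .
$$

Together with the Bianchi identity, this yields

$$
\mathrm{div}(|\zeta|^2\zeta)=|\zeta|^4+\mathrm{Ric}(\zeta,\zeta),\qquad
\mathrm{div}(\mathrm{Ric}\,\zeta)=\tfrac12|\mathrm{Ric}|^2+2\,\mathrm{Ric}(\zeta,\zeta).
\tag{10}
$$

In every end $\zeta=O(r^{-1})$ and $\mathrm{Ric}=O(r^{-3})$, so both divergences integrate to zero. Hence

$$
\int|\mathrm{Ric}|^2=4\int|\zeta|^4=4\int\frac{|\partial\psi|^4}{\psi^6}\,d^3x=4\int_1^\infty\frac{F(s)}{s^6}\,ds,
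\tag{11}
$$

where

$$
F(s)=\int_{\psi=s}|\partial\psi|^3\,dA ,
$$

and $\partial$ and $dA$ are Euclidean. Identity (11) is also an instance of the conformal covariance of the Paneitz operator; see [21].

We claim that, for every regular value $s>1$,

$$
4\pi\sum_i\frac{(s-c_i)_+^4}{\mu_i}\le F(s)\le4\pi\sum_i\frac{(s-1)^4}{\mu_i}.
\tag{12}
$$

*Lower bound.* Let $U_s$ be the bounded open set $\{\psi>s\}$, with the poles included. Let $\mathcal G_i=|x-x_i|^{-1}-H_i$ be its Dirichlet Green function with pole $x_i$, extended by zero to the other components. Then $\psi-s=\sum_j\mu_j\mathcal G_j$. Comparing regular parts at $x_i$ gives

$$
\mu_iH_i(x_i)=s-c_i+\sum_{j\ne i}\mu_j\mathcal G_j(x_i)\ge s-c_i .
$$

Also $H_i(x_i)>0$ by the maximum principle.

On $\partial U_s$ all the gradients $\partial\mathcal G_i$ point along the inner normal. Therefore

$$
|\partial\psi|^3\ge\sum_i\mu_i^3\,|\partial\mathcal G_i|^3 .
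$$

For a harmonic function in $\mathbb R^3$, the square root of the norm of the gradient is subharmonic [22]. Put $w=|\partial\mathcal G_i|^{1/2}$. Near the pole, $w-|x-x_i|^{-1}=O(|x-x_i|)$. This difference therefore extends to a subharmonic function that vanishes at $x_i$.

The harmonic measure at $x_i$ is the probability measure $d\omega_i=|\partial\mathcal G_i|\,dA/4\pi$. It follows that

$$
\int w\,d\omega_i\ge\int\frac{d\omega_i}{|x-x_i|}=H_i(x_i).
$$

By Jensen's inequality,

$$
\int_{\partial U_s}|\partial\mathcal G_i|^3\,dA=4\pi\int w^4\,d\omega_i\ge4\pi H_i(x_i)^4 .
$$

Multiplying by $\mu_i^3$ and summing gives the lower bound in (12).

*Upper bound.* The Cauchy–Schwarz inequality gives

$$
|\partial\psi|^2\le\Big(\sum_i\frac{\psi_i^2}{\mu_i}\Big)^2
\le\Big(\sum_i\psi_i^3\Big)\sum_i\frac{\psi_i}{\mu_i^2}
\le(\psi-1)^3\sum_i\frac{\psi_i}{\mu_i^2}.
$$

Green's identity for $\psi_i$ and $\psi-1$ outside $U_s$ gives

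$$
\int_{\psi=s}\psi_i\,|\partial\psi|\,dA=4\pi\mu_i(s-1).
$$

These two relations give the upper bound in (12).

Finally, insert (12) in (11) and use $\int_c^\infty(s-c)^4s^{-6}ds=1/(5c)$. We obtain

$$
\frac{32\pi}5\sum_i\frac1{M_i}\le\int|\mathrm{Ric}|^2\le\frac{32\pi}5\sum_i\frac1{m_i},
$$

which is (9). For $N\ge2$ the left side of (12) vanishes on $1<s<\min_ic_i$, while $F$ is positive there. This gives strictness. ∎

## 4. Area spectrum, entropy and the cosmological constant

An end of mass $M$ is assigned the Schwarzschild area $16\pi M^2$ and the Bekenstein–Hawking entropy $4\pi M^2/l_p^2$. Bekenstein argued that horizon areas are evenly spaced [23]. In [6] such a spectrum comes from assuming that all the cells have equal size. Theorem 3 allows us to assume only a minimal size.

**Corollary 2.** *Consider Brill–Lindquist foams with $2m_i\ge\ell$, and let $\mathcal A=16\pi\sum_{i=1}^NM_i^2$. For each $N$, the infimum of $\mathcal E/\mathcal A$ is $-5/(6\pi^2\ell^3)$. A foam that attains at least a fraction $1-\eta$ of this value, with $0\le\eta<1$, satisfies*

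$$
N\le\frac{\mathcal A}{4\pi\ell^2}\le\frac N{1-\eta}.
$$

*Proof.* By (9), $-\mathcal E\le10N/(3\pi\ell)$. Since $M_i\ge m_i$, we also have $\mathcal A\ge4\pi\ell^2N$. These two inequalities give the lower bound on $\mathcal E/\mathcal A$ and the displayed estimate. Widely separated wormholes with $2m_i=\ell$ approach the bound, again by (9). ∎

Along a minimizing sequence, the wormhole entropy $\mathcal A/4l_p^2$ thus tends to $\pi N\ell^2/l_p^2$. At $\ell=l_p$ this is the spectrum of [6].

We turn to the cosmological constant. Following [7], the value induced in a region $U$ is $\Lambda_c=-8\pi G\,\Delta E_\Lambda(U)/V(U)$. By Theorem 2 its logarithmic coefficient is

$$
\lambda_c=\lim_{\Lambda\to\infty}\frac{\Lambda_c}{\ln\Lambda}
=\frac{25G}{12\pi V(U)}\int_U|\mathrm{Ric}|^2 .
\tag{13}
$$

For a Brill–Lindquist foam we remove the asymptotic ends and take $U$ to be the *core*

$$
\mathcal C=\{x:\ p_k(x)\le\tfrac23\ \text{ for all }k\}.
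$$

For one bridge this is the region $r\le9M/4$ on both sides of the throat. The total entropy of all the ends is

$$
S=\frac{4\pi}{l_p^2}\sum_{k=0}^NM_k^2 .
$$

**Theorem 4.** *The core of every Brill–Lindquist foam satisfies*

$$
\lambda_c\ge\frac{235\pi^3}{486}\,\frac1{l_p^2S^2}>\frac{14}{l_p^2S^2}.
\tag{14}
$$

*There are foams with $N\to\infty$, and all $M_k$ comparable to one fixed length, for which $\lambda_cl_p^2S^2$ stays bounded.*

*Proof.* We bound the curvature of the core from below and its volume from above.

*Curvature.* The map $p=p_0:\Sigma\to(0,1)$ is proper, and its critical set has measure zero by analyticity. Push the measures $|\mathrm{Ric}|^2dV$, $\mathrm{Ric}(\zeta,\zeta)\,dV$ and $|\zeta|^4dV$ forward by $p$, and call their densities $J$, $Z$ and $K$. Testing (10) against compactly supported functions of $p$ gives

$$
Z=pK',\qquad J=2p^2K''
$$

as distributions. In particular $K$ is $C^1$.

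Since $\mathrm{Ric}$ is traceless, $\mathrm{Ric}(\zeta,\zeta)^2\le\frac23|\mathrm{Ric}|^2|\zeta|^4$. The Cauchy–Schwarz inequality then gives $Z^2\le\frac23JK$, that is, $KK''\ge\frac34K'^2$. Hence $K^{1/4}$ is convex wherever $K>0$. This convexity is a form of the known monotonicity formulas for harmonic functions [24].

As $p\to1$,

$$
K=p^4F(1/p)=\frac{8\pi}{M_0}(1-p)^4\,(1+o(1)).
$$

Convexity now implies

$$
K^{1/4}\ge\left(\frac{8\pi}{M_0}\right)^{1/4}(1-p),\qquad
(K^{1/4})'\le-\left(\frac{8\pi}{M_0}\right)^{1/4}.
$$

The first inequality keeps $K$ from vanishing, so both hold on all of $(0,1)$. Therefore

$$
J\ge\frac{3p^2K'^2}{2K}\ge\frac{192\pi}{M_0}\,p^2(1-p)^2 .
$$

By inversion the same bound holds for every end. Since $\sum_kp_k=1$, the shells $\frac12<p_k<\frac23$ are disjoint and lie in $\mathcal C$. Using $\int_{1/2}^{2/3}p^2(1-p)^2dp=\frac{47}{4860}$, we find

$$
\int_{\mathcal C}|\mathrm{Ric}|^2\ge\frac{752\pi}{405}\sum_{k=0}^N\frac1{M_k}.
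\tag{15}
$$

*Volume.* For compactly supported $f$, the harmonicity of $\psi$ gives

$$
\int|\nabla f|^2dV=\int|\partial(\psi f)|^2d^3x,\qquad \int f^6dV=\int(\psi f)^6d^3x .
$$

The sharp Euclidean Sobolev inequality [25] therefore holds on $\Sigma$:

$$
3\left(\frac\pi2\right)^{4/3}\left(\int f^6\right)^{1/3}\le\int|\nabla f|^2 .
$$

By approximation it applies to $f=\min\{1,\,3(1-\max_kp_k)\}$. This function equals $1$ on $\mathcal C$ and is $O(1/r)$ in each end, with gradient $O(1/r^2)$.

The flux of $\nabla p_k$ through its level sets is $2\pi M_k$. Hence

$$
\int|\nabla f|^2=9\sum_k\int_{p_k>2/3}|\nabla p_k|^2=6\pi\sum_kM_k,
$$

and so

$$
V(\mathcal C)\le\frac{128}\pi\Big(\sum_{k=0}^NM_k\Big)^3 .
\tag{16}
$$

*The bound.* With $n=N+1$ we have $\sum_kM_k^{-1}\ge n^2/\sum_kM_k$ and $(\sum_kM_k)^2\le n\sum_kM_k^2$. From (15) and (16),

$$
\frac1{V(\mathcal C)}\int_{\mathcal C}|\mathrm{Ric}|^2
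\ge\frac{47\pi^2}{3240}\,\frac{n^2}{(\sum_kM_k)^4}
\ge\frac{94\pi^4}{405}\,\frac1{G^2S^2}.
$$

Substitution in (13) gives (14).

*Optimality.* We use a black hole lattice, in the spirit of [26]. Put $N=q^3$ poles with $m_i=1$ on a cubic lattice of spacing $1/q$ in the unit cube. Below, $\asymp$ and $\lesssim$ involve constants independent of $N$. Comparing sums with integrals gives $c_i\asymp N$. Thus $M_k\asymp N$ for all $k$, and $GS\asymp N^3$.

Within distance $1$ of the cube, let $d$ be the distance to the nearest pole. There $\psi\asymp N+d^{-1}$ and $|\partial\psi|\lesssim N+d^{-2}$. Farther out, at distance $r$ from the centre, $\psi\asymp1+N/r$ and $|\partial\psi|\lesssim N/r^2$. By (11),

$$
\int|\mathrm{Ric}|^2\lesssim N^{-2}+N\int_0^\infty\frac{ds}{(1+Ns)^6}+N^4\int_0^\infty\frac{dr}{(r+N)^6}\lesssim1 .
$$

At distance between $\frac12$ and $1$ from the cube, $\psi\asymp N$ and every $p_k$ is $O(1/N)$. For large $N$ this region lies in $\mathcal C$, and its volume is $\asymp N^6$. Hence

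$$
\lambda_c\lesssim GN^{-6}\asymp\frac1{GS^2}.
$$

The product $\lambda_cS^2$ is unchanged by rescaling the metric, so all the masses can be made comparable to any fixed length. ∎

The number of wormholes therefore does not determine the induced cosmological constant. At fixed wormhole size, $\lambda_c$ is independent of $N$ for the closed foams of Corollary 1, and it falls as $N^{-2}$ for the lattices. By (14), no Brill–Lindquist foam with bounded $M_k$ makes it fall faster.

For Planckian wormholes, the $N^{-2}$ law would reach $10^{-122}\,l_p^{-2}$ at $N\sim10^{61}$, compared with $10^{122}$ in [6]. This number is an extrapolation and is not part of the theorem.

## 5. Problems and conclusions

In the model (1), an interacting foam has no unstable graviton mode, and at large cutoff its zero-point energy lies below that of flat space. For Brill–Lindquist wormholes the logarithmic term is controlled by the masses through (9), and it is tied to the entropy by (14).

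The model has limitations that these results do not remove. It keeps only the TT sector, at unit lapse, on a slice that is only momentarily static. Theorem 1 is therefore not a statement about dynamical stability.

The model also depends on the splitting $g+h$. The splitting $ge^h$ replaces $a=2$ by $a=4$, and (3) then gives a negative direction. The sign of the logarithmic term survives this change, since (8) is positive for all $a>-3$.

We have not computed the finite part of the energy, which matters when the throats are as small as the cutoff length. Theorems 3 and 4 concern the coefficient of $\ln\Lambda$ at fixed geometry, and they leave out the classical energies of the ends. Finally, the Bekenstein–Hawking formula is used as an input, and no counting of states is claimed.
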